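\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\title[Higher syzygies for $n$ points on the line]
{Higher syzygies of the ring of invariants\\ of $n$ points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\bw}[1]{{\textstyle\bigwedge}^{\!#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
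\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cq}{/\!/}

\begin{document}

\begin{abstract}
Howard, Millson, Snowden and Vakil proved that the relations among the invariants of $n$ weighted points on $\PP^1$ are generated by quadratics, apart from the Segre cubic. We extend this theorem to the whole minimal free resolution in characteristic $0$. With the same single exception, the $p$th syzygies are generated in degree at most $p+\min(p,45\sqrt p)$, for any number of points and any weights. The bound is attained for $p=1$ and $p=2$, and the order $\sqrt p$ is optimal, already for unit weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $w=(w_1,\dots,w_n)$ be a tuple of positive integers. The GIT quotient $(\PP^1)^n\cq_w\SL(2)$, a moduli space of $n$ weighted points on the line, has projective coordinate ring
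\[
R_w=\bigoplus_{q\ge0}R_w^{(q)},\qquad
R_w^{(q)}=\Gamma\big((\PP^1)^n,\cO(qw_1,\dots,qw_n)\big)^{\SL(2)}.
\]
We assume that $|w|=\sum w_i$ is even; if it is odd, replacing $w$ by $2w$ only regrades the ring. By Kempe's theorem (\cite{Kempe}, \cite[Theorem~2.3]{HMSV1}), $R_w$ is then generated by $V=R_w^{(1)}$. Howard, Millson, Snowden and Vakil \cite[Theorem~1.1]{HMSV} proved that the relations are generated by quadratics unless $w=1^6=(1,1,1,1,1,1)$. These two theorems describe the first two terms in the minimal free resolution of $R_w$ over $\Sym(V)$. Our subject is the rest of that resolution.

\begin{theorem}[Main Theorem, informal version]
In characteristic $0$, the largest degree of a minimal $p$th syzygy of $R_w$, taken over all $n$ and all $w$, is $p+\Theta(\sqrt p)$.
\end{theorem}

\subsection{Syzygies}

For a graded $\C$-algebra $R$ generated by $V=R^{(1)}$, let $K_{p,q}(R)$ be the part of $\Tor_p^{\Sym V}(R,\C)$ of degree $p+q$. It is the middle homology of the Koszul complex
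\[
\bw{p+1}V\otimes R^{(q-1)}\to\bw pV\otimes R^{(q)}\to\bw{p-1}V\otimes R^{(q+1)}.
\]
Let $t_p(R)$ be the largest $p+q$ for which $K_{p,q}(R)\ne0$. The ring has property $N_p$ if $t_i(R)\le i+1$ for $i\le p$. Thus the theorem of \cite{HMSV} reads $t_1(R_w)\le2$ for $w\ne1^6$.

The prospect of bounding $t_p$ independently of $n$ is raised in \cite[\S1.7]{HMSV}. All Betti numbers for $w=1^8$ are found in \cite{8pts}. Hering and Howard \cite{HH} proved that $R_w$ is Koszul when every $w_i$ is even, and a Koszul algebra satisfies $t_p\le2p$ (see \cite{ACI}). This route is closed in general, as they also showed that $R_{1^8}$ is not Koszul. They mention the hope that $R_{1^n}$ has property $N_p$ for large $n$.

\subsection{The main theorem}

We work over $\C$. The results then hold over every field of characteristic $0$.

\begin{theorem}[Main theorem]\label{main}
For all $w\ne1^6$ and all $p\ge1$,
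\[
t_p(R_w)\le p+\min\big(p,\,45\sqrt p\,\big).
\]
\end{theorem}

The case $p=1$ is \cite[Theorem~1.1]{HMSV}, which we do not use. The next case says that the syzygies among the quadratic relations are generated in degrees three and four. Neither this case nor the order $\sqrt p$ can be improved, even for unit weights:

\begin{theorem}\label{sharp}
(a) For every even $n\ge8$ we have $t_2(R_{1^n})=4$. In particular, $R_{1^n}$ does not have property $N_2$.

(b) If $q\ge1$ and $p\ge2q^2-q$, then $K_{p,q}(R_{1^n})\ne0$ for all sufficiently large even $n$. Hence $t_p(R_{1^n})\ge p+\lfloor\sqrt{p/2}\rfloor$ for all sufficiently large even $n$.
\end{theorem}

The bound $2p$ improves when the weights are divisible. We show in Theorem~\ref{linear} that for $c\ge2$ the $c$th Veronese subring of any $R_w$ has $t_p\le p+\lceil p/c\rceil$, and so has property $N_c$. (For Veronese subrings of Koszul algebras, see \cite{BCR}.)

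\begin{remark}
We do not determine the best coefficient of $\sqrt p$ for large $p$. The two theorems place it between $1/\sqrt2$ and $45$. The square root bound in Theorem~\ref{main} overtakes the bound $2p$ only for $p>45^2$.
\end{remark}

\subsection{The role of the characteristic}

Both bounds in Theorem~\ref{main} fail in characteristic $3$. There $R_{1^8}$ needs a cubic relation \cite[Theorem~1.2]{8pts}. Moreover, for $w=(2^{3p+2},6p)$ the ring $R_w$ is the second Veronese subring of a polynomial ring in $3p+1$ variables, as one sees by placing the last point at infinity. For odd $p\ge3$, the $3$-torsion that Bouc \cite{Bouc} found in the matching complex (see \S\ref{ss:matching}) then gives $t_p\ge(3p+1)/2$.

\subsection{Outline of proof}

The two upper bounds have independent proofs. Neither uses a toric degeneration, an induction on $n$ or a computer.

In \S\ref{s:res} we resolve the kernel bundle of the linear system $V$ by sums of line bundles. The resolution comes from compactifying $\mathrm{PGL}(2)$ to $\PP^3$; compare the kernels of \cite{BDF}. In \S\ref{s:linear} we deduce the bound $2p$ from the usual kernel bundle criterion (see \cite{EL}). The work lies in bounding weights on local cohomology along the unstable strata, in the manner of Teleman \cite{Teleman}. The Segre cubic appears as the only case of equality in a chain of inequalities.

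In \S\S\ref{s:ineq}--\ref{s:sqrt} we prove the square root bound by studying a harmonic Koszul cycle, following Garland's method \cite{Garland}. Such a cycle satisfies an identity $\av{\Pi}=p\av{\tau}$, in which $\Pi$ projects one tensor factor to the invariants and $\tau$ exchanges two factors. It is easy to show that $\av\tau\le q^{-2}$; similar estimates occur in the study of Kac's walk \cite{CCL}. This is not enough, because $\av\Pi$ has no positive lower bound independent of $w$. The main point is to prove $\av\tau\le Cq^{-2}\av\Pi$ with an absolute constant $C$.

Finally, in \S\ref{s:lift} we specialize most of the points to $0$ and $\infty$, and show that all syzygies of the resulting toric ring lift to $R_{1^n}$ for large $n$. Theorem~\ref{sharp}(b) then follows from Bouc's calculation of the homology of the matching complex.

\subsection{Notation and conventions}

Put $U=\C^2$, with basis $e_1,e_2$, and $G=\SL(U)$. Put $X=(\PP^1)^n$, $L=\cO(w)$, $R=R_w$ and $|w|=2m$. For $J\subset\{1,\dots,n\}$ we write $J^c$ for the complement, $w(J)$ for $\sum_{i\in J}w_i$, and $\cO(-J)$ for the line bundle of degree $-1$ on the factors in $J$ and degree $0$ on the others. The semistable locus $X^{ss}$ consists of the configurations in which no set of weight greater than $m$ coincides. We assume $w_i\le m$ for all $i$, since otherwise $R=\C$.

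Let $x_J\in X$ have coordinates $[e_1]$ on $J$ and $[e_2]$ on $J^c$. It is fixed by the diagonal torus of $G$. We normalize torus weights so that the fiber of $\cO_{\PP^1}(1)$ at $[e_1]$ has weight $1$.

\section{A resolution of the kernel bundle}\label{s:res}

The sections in $V$ generate $L$ over $X^{ss}$. Let $M$ be the kernel of $V\otimes\cO\to L$, a vector bundle on $X^{ss}$. The purpose of \S\ref{s:res} is to prove:

\begin{proposition}\label{res}
There is a bounded complex $F=(\cdots\to F_1\to F_0)$ of $G$-equivariant vector bundles on $X$ with the following properties.
\begin{enumerate}
\item[(a)] As a vector bundle, each $F_j$ is a direct sum of line bundles $\cO(-J)$.
\item[(b)] Over $X^{ss}$, the complex $F$ is an equivariant resolution of $M$.
\item[(c)] For any $T\subset\{1,\dots,n\}$, each weight of $H_j(F|_{x_T})$ has the form $-2a$ with $a$ an integer, $a\le j+2$. If $a=j+2$ then $w(T^c)\le j\le|T|-4$.
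\end{enumerate}
\end{proposition}

\subsection{The complex $F$}

Let $S^a$ be the space of forms of degree $a$ in a variable $y\in U$, and let $P$ be the graded ring of polynomials in a matrix $g\in\End(U)$. Let a second copy $G'$ of $G$ act on $y$, and let $(h',h)\in G'\times G$ send $g$ to $h'gh^{-1}$. Write $x_i\in U$ for the homogeneous coordinates of the $i$th point. Multiplication by the invariant $\det(y,gx_i)$ gives an equivariant complex
\[
N(i)=\big[\,S^{w_i-1}\otimes P(-1)\otimes\cO(-\{i\})\to S^{w_i}\otimes P\otimes\cO_X\,\big]
\]
in homological degrees $1$ and $0$. Let $N$ be the tensor product of the $N(i)$ over $P\otimes\cO_X$. Its $s$th term $N_s$ is a sum of copies of $P(-s)\otimes\cO(-J)$ with $|J|=s$.

Let $P^\vee$ be the top local cohomology module of $P$ at the origin. It lives in degrees $\le-4$. Define
\[
F_j=\big((N_{j+4}\otimes_PP^\vee)^{(0)}\big)^{G'} .
\]
This vanishes for $j<0$, and (a) is clear.

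\subsection{Proof of (b)}

Let $\widetilde N$ be the complex of vector bundles on $\PP^3\times X$ associated to $N$, and let $\pr$ be the projection to $X$. Consider the exact triangle relating the local cohomology of $N$ to the sheaf cohomology of $\widetilde N$. Its $G'$-invariant part of degree zero is
\[
F\to V\otimes\cO_X\to(\mathrm R\pr_*\widetilde N)^{G'}\to .
\]
Let $Q\subset\PP^3$ be the quadric $\det g=0$, and let $\Omega$ be its affine complement. Over $\Omega\times X$, evaluating the $i$th form at $y=gx_i$ makes $\widetilde N$ a resolution of $\cO(2m)\boxtimes L$. The $G'$-invariant sections of $\cO(2m)$ on $\Omega$ are spanned by $(\det g)^m$. Restriction to $\Omega$ thus gives a map
\[
(\mathrm R\pr_*\widetilde N)^{G'}\to L .
\]
Its composite with the map from $V\otimes\cO_X$ is evaluation, because $f(gx)=(\det g)^mf(x)$ for $f\in V$. So it is enough to show that this map is a quasi-isomorphism over $X^{ss}$. Filtering by the order of the pole along $Q$, we must show that $(\mathrm R\pr_*\widetilde N(2a)|_{Q\times X})^{G'}$ vanishes over $X^{ss}$ for every $a\ge1$.

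Identify $Q$ with $\PP^1\times\PP^1$ by sending $g$ to its image and its kernel. The group $G'$ acts on the first factor only. By base change, it suffices to fix the kernel $v$ and a point $x\in X^{ss}$, and to show that the restriction of $\widetilde N(2a)$ to the remaining $\PP^1$ has no invariant hypercohomology.

Let $T=\{i:x_i=v\}$. For $i\notin T$, the $i$th factor of $\widetilde N$ is a resolution of $\cO(w_i)$. For $i\in T$, its differential is zero, and its terms $S^{w_i}\otimes\cO$ and $S^{w_i-1}\otimes\cO(-1)$ have equivariant filtrations with quotients $\cO(e)$, $e\ge-w_i$. Hence the homology sheaves of $\widetilde N(2a)$ on this line are filtered by bundles $\cO(e)$ with
\[
e\ge2a+w(T^c)-w(T)>0 ,
\]
the last inequality by semistability. Such bundles have no invariant cohomology.\qed

\subsection{Proof of (c)}

Let $u=ge_1$ and $v=ge_2$ be the columns of $g$. Then $P=\C[u]\otimes\C[v]$ and $P^\vee=\C[u]^\vee\otimes\C[v]^\vee$, where each of the two local cohomology modules on the right lives in degrees $\le-2$. At $x_T$, the complex $N(i)$ involves only $u$ if $i\in T$, and only $v$ otherwise. Thus $N|_{x_T}=N'\otimes_\C N''$, with $N'$ a complex over $\C[u]$ of length $|T|$ and $N''$ a complex over $\C[v]$. The part of $N'\otimes_{\C[u]}\C[u]^\vee$ of degree $a$ has torus weight $-a$, and the part of $N''\otimes_{\C[v]}\C[v]^\vee$ of degree $-a$ has weight $-a$ as well.

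By the K\"unneth formula, all weights of $H_j(F|_{x_T})$ are even, and $-2a$ can occur only if
\[
H_s(N'\otimes\C[u]^\vee)^{(a)}\ne0,\qquad H_{s'}(N''\otimes\C[v]^\vee)^{(-a)}\ne0
\]
for some $s+s'=j+4$. The first condition gives $s\le|T|$ and $a\le s-2\le j+2$.

Suppose $a=j+2$. Then $s'=0$ and $j=s-4\le|T|-4$. The module $H_0(N'')$ defines the sheaf $\cO(w(T^c))$ on $\PP^1$, and tensoring with $\C[v]^\vee$ computes top local cohomology. The second group above is therefore $H^1(\PP^1,\cO(w(T^c)-a))$. As it is non-zero, $a\ge w(T^c)+2$, that is, $j\ge w(T^c)$.\qed

\section{The $p$th syzygies have degree at most $2p$}\label{s:linear}

In \S\ref{s:linear} we prove the following theorem. The case $c=1$ is the first bound in Theorem~\ref{main}.

\begin{theorem}\label{linear}
Suppose that $c\ge1$ divides $m$ and every $w_i$. Then $t_p(R_w)\le p+\lceil p/c\rceil$ for all $p\ge1$, unless $w=1^6$ and $p=1$.
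\end{theorem}

\subsection{Reduction to a vanishing statement}

\begin{proposition}\label{van}
With $c$ as above, let $k\ge2$ and $cr\ge k-1$. Then
\[
H^1(X^{ss},M^{\otimes k}\otimes L^r)^G=0
\]
unless $(w,k,r)=(1^6,2,1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{linear} given Proposition~\ref{van}]
Since $R$ is normal, we have $R^{(q)}=H^0(X^{ss},L^q)^G$ for $q\ge0$. The Koszul cycles in $\bw pV\otimes R^{(q)}$ are thus the invariant sections of $\bw pM\otimes L^q$. The exact sequence
\[
0\to\bw{p+1}M\otimes L^{q-1}\to\bw{p+1}V\otimes L^{q-1}\to\bw pM\otimes L^q\to0
\]
embeds $K_{p,q}(R)$ in $H^1(X^{ss},\bw{p+1}M\otimes L^{q-1})^G$. The exterior power is a summand of the tensor power, so this group vanishes once $c(q-1)\ge p$.
\end{proof}

\subsection{The unstable strata}

For $T$ with $w(T)>m$, let $Z_T\subset X$ be the locus where the points in $T$ coincide and no other point is equal to them. These loci partition $X\setminus X^{ss}$. If we remove them from $X$ one at a time, in order of decreasing $|T|$, then each is closed in the open set from which it is removed. Let $\HH^i_{Z_T}$ denote hypercohomology of that open set with supports in $Z_T$.

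\begin{lemma}\label{local}
Let $\mathscr E$ be a bounded complex of equivariant vector bundles on $X$ with $\HH^2_{Z_T}(\mathscr E)^G\ne0$. Then $H_j(\mathscr E|_{x_T})$ has a weight $\le-2(j+2)$ for some $j=|T|-3+\epsilon$, where $\epsilon\in\{0,1\}$, and $\epsilon=0$ if $T^c$ is non-empty.
\end{lemma}

\begin{proof}
Put $t=|T|$ and $Z=Z_T$. Let $f:Z\to\PP^1$ record the common position of the points in $T$. The variety $Z$ is smooth, with normal bundle $\mathscr N=f^*\cO(2)^{\oplus(t-1)}$. The only non-zero local cohomology sheaf of $\cO$ along $Z$ is in degree $t-1$. It has an exhaustive equivariant filtration with quotients $\Sym^i\mathscr N\otimes\det\mathscr N$, $i\ge0$. Hence $\HH^{3-t}(Z,\mathscr E|_Z\otimes f^*\cO(2l))^G\ne0$ for some $l\ge t-1$. It follows that
\begin{equation}\label{e:nonzero}
H^\epsilon\big(Z,\mathscr H_j(\mathscr E|_Z)\otimes f^*\cO(2l)\big)^G\ne0
\end{equation}
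for some $\epsilon$ and $j$ with $\epsilon-j=3-t$. The map $f$ is affine, so $\epsilon\le1$. If $T^c$ is non-empty then $Z$ is the complement of an ample divisor in $\PP^1\times(\PP^1)^{T^c}$, so it is affine and $\epsilon=0$.

The equivariant sheaf $f_*\mathscr H_j(\mathscr E|_Z)$ on $\PP^1$ is filtered by line bundles $\cO(e)$, where $e$ runs over the weights of its fiber at $[e_1]$. As $Z$ is a homogeneous bundle over $\PP^1$, this fiber is $H_j(\mathscr E|_{\mathbb A})$, where $\mathbb A=f^{-1}([e_1])$. Now $H^\epsilon(\PP^1,\cO(e))^G$ vanishes unless $e=-2\epsilon$. So by \eqref{e:nonzero}, $H_j(\mathscr E|_{\mathbb A})$ has the weight $-2l-2\epsilon\le-2(j+2)$.

Finally, $\mathbb A$ is an affine space with origin $x_T$, whose coordinates have weight $2$. The complex $\mathscr E|_{\mathbb A}$ of graded free modules is homotopy equivalent to a minimal one, with $j$th term $H_j(\mathscr E|_{x_T})\otimes\C[\mathbb A]$. Since $\C[\mathbb A]$ has no negative weights, the lemma follows.
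\end{proof}

\subsection{Proof of Proposition~\ref{van}}

Put $\mathscr E=F^{\otimes k}\otimes L^r$. Over $X^{ss}$ it resolves $M^{\otimes k}\otimes L^r$. By Proposition~\ref{res}(a), its terms are sums of line bundles whose $i$th degree is at least $rw_i-k\ge-1$. These have no higher cohomology on $X$, so $\HH^1(X,\mathscr E)=0$. If the group in the proposition is non-zero, we must therefore have $\HH^2_{Z_T}(\mathscr E)^G\ne0$ for some $T$.

Put $t=|T|$ and $\delta=w(T)-w(T^c)$. The number $\delta=2(w(T)-m)$ is a positive multiple of $2c$, and is the weight of $L$ at $x_T$. By Lemma~\ref{local} and the K\"unneth formula, there are weights $-2a_\nu$ of $H_{j_\nu}(F|_{x_T})$, for $1\le\nu\le k$, such that
\[
\sum j_\nu=t-3+\epsilon,\qquad\sum(a_\nu-j_\nu)\ge2+r\delta/2 .
\]
The last quantity is at least $2+rc\ge k+1$, so $a_\nu-j_\nu=2$ for some $\nu$. Proposition~\ref{res}(c) gives $w(T^c)\le t-4$, whence
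\[
\delta\ge ct-(t-4)=4c+(c-1)(t-4)\ge4c .
\]
Therefore
\[
2k\ge\sum(a_\nu-j_\nu)\ge2+r\delta/2\ge2+2rc\ge2k,
\]
and equality holds throughout the last two displays. Thus $rc=k-1$, $w(T)=ct$, $w(T^c)=t-4$ and $(c-1)(t-4)=0$. Also $a_\nu-j_\nu=2$ for every $\nu$, so every $j_\nu$ equals $t-4$ by Proposition~\ref{res}(c). We obtain
\[
k(t-4)=t-3+\epsilon .
\]
This excludes $t=4$. Hence $c=1$ and $T^c$ is non-empty, so $\epsilon=0$ and $(k-1)(t-4)=1$. We conclude that $k=2$, $r=1$, $t=w(T)=5$ and $w(T^c)=1$, so that $w=1^6$.\qed

\section{Two inequalities}\label{s:ineq}

In \S\ref{s:ineq} we establish the analytic facts needed in \S\ref{s:sqrt}. What matters in both is that the constants do not depend on the number of factors.

\subsection{Averages of tensor powers}

The first is an instance of the positivity of Toeplitz operators with positive symbol. Here and below, $dg$ is the Haar probability measure on $\SU(2)$.

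\begin{lemma}\label{toeplitz}
Let $W$ be a Hermitian space of dimension $e$. Let $\mathsf A_g$ and $\mathsf B_g$ be positive definite operators on $W$ depending continuously on $g\in\SU(2)$. Suppose that
\[
\int\exp(-\tr\mathsf A_g\Sigma)\,dg\le\int\exp(-\tr\mathsf B_g\Sigma)\,dg
\]
for every positive semidefinite $\Sigma$. Then for every $l$, as operators on $W^{\otimes l}$,
\[
\int(\det\mathsf A_g)^{-e}(\mathsf A_g^{-1})^{\otimes l}\,dg\le
\int(\det\mathsf B_g)^{-e}(\mathsf B_g^{-1})^{\otimes l}\,dg .
\]
\end{lemma}

\begin{proof}
Both sides are integrals of multiples of elements of $\mathrm{GL}(W)$, so the inequality can be checked on each irreducible constituent of $W^{\otimes l}$. By the Cauchy formula, all of these occur in $\Sym^l(W\otimes\C^e)$, and we check it there.

For $\zeta\in W\otimes\C^e$, let $\mathsf T_\zeta$ be the positive semidefinite operator $v\mapsto\av{v,\zeta^{\otimes l}}\zeta^{\otimes l}$ on this space. Regard $\zeta$ as a matrix. For positive definite $\mathsf A$ we have
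\[
\int\mathsf T_\zeta\exp(-\tr\mathsf A\zeta\zeta^*)\,d\zeta=\kappa\,(\det\mathsf A)^{-e}\Sym^l(\mathsf A^{-1}\otimes1),
\]
with $\kappa>0$ independent of $\mathsf A$. Indeed, for $\mathsf A=1$ this is Schur's lemma, and the general case follows on substituting $\mathsf A^{-1/2}\zeta$ for $\zeta$. Now take $\Sigma=\zeta\zeta^*$ in the hypothesis and integrate against $\mathsf T_\zeta\,d\zeta$.
\end{proof}

\subsection{Sums of Bernoulli variables}

If a sum of independent Bernoulli variables has integer mean, then the mean is its most likely value \cite{Darroch}. We need a quantitative statement of this kind. For $\sigma\ge0$ put
\[
I(\sigma)=\frac2\pi\int_0^\pi\exp\big(-\tfrac2{25}\sigma^2\sin^2\theta\big)\sin^2\theta\,d\theta .
\]

\begin{lemma}\label{bernoulli}
Let $S$ be a finite sum of independent $\{0,1\}$-valued random variables, with integer mean $m$ and variance $\sigma^2$. Then
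\[
D:=\Pr(S=m)-\tfrac12\Pr(S=m-1)-\tfrac12\Pr(S=m+1)\ge I(\sigma)/384 .
\]
\end{lemma}

\begin{proof}
If $\sigma=0$ then $D=I(\sigma)=1$. Otherwise discard the constant summands. We are left with $l$ summands, with means $\lambda_i\in(0,1)$, and $0<m<l$. The number $D$ is the constant term of $f(\xi)\big(1-\frac12(\xi+\xi^{-1})\big)$, where
\[
f(\xi)=\xi^{-m}\prod(1-\lambda_i+\lambda_i\xi).
\]
We integrate along a path of steepest descent. Write $\sinc t=(\sin t)/t$.

\emph{Step 1: the path.} Let $\xi=re^{it}$ with $0<t<\pi$. The angle $\alpha_i=\arg(1-\lambda_i+\lambda_i\xi)$ increases from $0$ to $t$, with positive derivative, as $r$ goes from $0$ to $\infty$. So the equation $\sum\alpha_i=mt$ defines a smooth function $r=r(t)$. By the law of sines, $\alpha_i=\lambda_it$ exactly when $r=\sinc(\lambda_it)/\sinc((1-\lambda_i)t)$. This ratio lies between $\sinc t$ and $1/\sinc t$, and $\sum\lambda_i=m$. Hence
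\begin{equation}\label{e:r}
\sinc t\le r(t)\le1/\sinc t .
\end{equation}
In particular $r(t)\to1$ as $t\to0$. As $t\to\pi$, the radius stays away from $0$ and $\infty$: the $\alpha_i$ are uniformly small for small $r$, the $t-\alpha_i$ are uniformly small for large $r$, and $0<m<l$.

By construction, $\Phi(t)=f(r(t)e^{it})$ is real and positive. It is also decreasing. To see this, note that $h=\xi f'(\xi)/f(\xi)$ has positive imaginary part in the upper half plane, and take imaginary parts in $r'/r+i=(\log\Phi)'/h$.

\emph{Step 2: the integral.} Join the path to its complex conjugate by short circular arcs near $t=0$ and $t=\pi$, and let these arcs shrink. Cauchy's formula gives
\[
D=\frac1\pi\int_0^\pi\Phi\,d\psi,\qquad
\psi=\operatorname{Im}\big(\log\xi-\tfrac12(\xi-\xi^{-1})\big)=t-\tfrac12(r+r^{-1})\sin t .
\]
By \eqref{e:r} we have $\psi\ge\psi_0:=(t^2-\sin^2t)/2t$, and both functions tend to $0$ with $t$. Since $\Phi$ is positive and decreasing, integration by parts gives $D\ge\frac1\pi\int_0^\pi\Phi\,d\psi_0$. Moreover
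\[
\psi_0'(t)=\tfrac12\,|1-e^{it}\sinc t|^2\ge\tfrac12\,t^2\sinc^4t .
\]

\emph{Step 3: the estimate.} Let $\gamma=\sqrt{18/125}$ and $0<t\le\gamma$. Then $\sinc t\ge0.976$, so $\psi_0'(t)\ge\frac9{20}t^2$. For $0<\lambda<1$, the inequality $1-\lambda+\lambda r\ge r^\lambda$ and \eqref{e:r} give
\begin{align*}
r^{-2\lambda}|1-\lambda+\lambda\xi|^2
&\ge1-2\lambda(1-\lambda)r^{1-2\lambda}(1-\cos t)
\ge1-2\lambda(1-\lambda)\,t\tan(t/2)\\
&\ge1-1.02\,\lambda(1-\lambda)t^2
\ge\exp\big(-\tfrac{10}9\lambda(1-\lambda)t^2\big).
\end{align*}
Multiplying over the $\lambda_i$, we get $\Phi(t)\ge\exp(-\frac59\sigma^2t^2)$. With $t=\gamma x$, this yields
\[
D\ge\frac{3\gamma^3}{20\pi}\int_0^1\exp\big(-\tfrac2{25}\sigma^2x^2\big)\,3x^2\,dx .
\]
Substituting $x=\sin\theta$ shows that $I(\sigma)$ is the last integral with the extra factor $\frac4{3\pi}(1-x^2)^{-1/2}$ in the integrand. This factor is increasing and has mean $1$ for the probability measure $3x^2dx$, while the exponential is decreasing. By Chebyshev's integral inequality, the last integral is at least $I(\sigma)$. Finally, $20\pi/(3\gamma^3)<384$.
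\end{proof}

\section{The $p$th syzygies have degree at most $p+45\sqrt p$}\label{s:sqrt}

The goal of \S\ref{s:sqrt} is the following result, which completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{sqrt}
If $p\ge1$ and $K_{p,q}(R_w)\ne0$, then $q\le45\sqrt p$.
\end{theorem}

We may assume that $q\ge2$.

\subsection{Harmonic cycles}

Give $U$ its standard Hermitian form, and identify it with its dual as a $G$-module. Arrange the tensor factors of $(U^{\otimes2m})^{\otimes d}$ in an array with $d$ \emph{rows} and $2m$ \emph{columns}. Group the columns into $n$ \emph{blocks}, of widths $w_1,\dots,w_n$. We identify
\[
A^{(d)}=\Gamma(X,L^d)=\bigotimes_i\Sym^{dw_i}U
\]
with the tensors that are symmetric within each block. Multiplication in the ring $A=\bigoplus A^{(d)}$ is then symmetrization, an orthogonal projection.

We regard $\bw pV\otimes R^{(q)}$ as a space of tensors with $p+q$ rows, alternating in the first $p$ rows. Up to a non-zero scalar, the Koszul differential symmetrizes the last $q+1$ rows within each block. Since $K_{p,q}(R)\ne0$, there is a cycle $z$ of norm one that is orthogonal to the boundaries. Fix it, and write $\av{\mathsf O}=\av{\mathsf Oz,z}$ for an operator $\mathsf O$. Note that $z$ is fixed by $G$ acting on any one of the first $p$ rows, and by $G$ acting on the last $q$ rows together.

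Let $\Pi_i$ be the orthogonal projection to the $G$-invariants in row $i$, and let $\tau_i$ exchange rows $i$ and $p+1$. Put $\Pi=\Pi_{p+1}$ and $\tau=\tau_p$.

\begin{lemma}\label{garland}
We have $\av\Pi=p\av\tau$.
\end{lemma}

\begin{proof}
The differential into $\bw pV\otimes R^{(q)}$ is a multiple of a self-adjoint projection that fixes $z$. So $z$ is orthogonal to the space $\bw{p+1}V\otimes R^{(q-1)}$ itself. Now $\Pi z$ lies in $\bw pV\otimes V\otimes R^{(q-1)}$, and hence $(1-\sum_{i\le p}\tau_i)\Pi z$ lies in $\bw{p+1}V\otimes R^{(q-1)}$. Pair this vector with $z$, and use $\av{\tau_i\Pi}=\av{\Pi_i\tau_i}=\av{\tau_i}=\av\tau$.
\end{proof}

In each column, the last $q$ rows of $z$ lie in $\Sym^qU$. Expand $z=\sum_bz^b\otimes f_b$ in the orthonormal weight basis of $(\Sym^qU)^{\otimes2m}$, where $b_i$ counts the factors $e_1$ in column $i$. By invariance, only tuples with $\sum b_i=qm$ occur. Put
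\[
\lambda_i=b_i/q,\qquad\sigma_b^2=\sum_i\lambda_i(1-\lambda_i),\qquad
\mathcal I=\sum_b\|z^b\|^2I(\sigma_b)>0 .
\]
We compare both sides of Lemma~\ref{garland} with $\mathcal I$.

\subsection{A lower bound for $\av\Pi$}

\begin{lemma}\label{lower}
We have $\av\Pi\ge\mathcal I/384$.
\end{lemma}

\begin{proof}
Let $g\in\SU(2)$ act on row $p+1$, so that $\av\Pi=\int\av g\,dg$. As $z$ is invariant on the last $q$ rows, $\av g$ is a class function. For $g=\mathrm{diag}(e^{i\theta},e^{-i\theta})$ it equals
\[
\sum_b\|z^b\|^2\prod_k\big(\lambda_ke^{i\theta}+(1-\lambda_k)e^{-i\theta}\big).
\]
The product is the expected value of $e^{2i\theta(S-m)}$, where $S$ is a sum of independent Bernoulli variables with means $\lambda_k$. This sum has mean $m$ and variance $\sigma_b^2$. By Weyl's integration formula, we must integrate against $(1-\cos2\theta)\,d\theta/2\pi$ over $[-\pi,\pi]$. The product then gives the number $D$ of Lemma~\ref{bernoulli}.
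\end{proof}

\subsection{Reduction to three rows}

In each column, rows $p$, $p+1$ and $p+2$ of $z$ lie in the six-dimensional space $W=U\otimes\Sym^2U$. Let $\mathsf E$ be the orthogonal projection of $W$ to the complement of $\Sym^3U$; it has rank two. Let $\mathsf N$ be the sum of the operators $\mathsf E$ over all columns, and put $\rho=8/9$.

\begin{lemma}\label{levels}
We have $\av\tau\le(\rho q)^{-2}\av{\rho^{\mathsf N}}$.
\end{lemma}

\begin{proof}
Let $G^n$ act on the last $q+1$ rows, with one factor for each block. These rows of $z$ lie in the multiplicity-free representation
\[
A^{(1)}\otimes A^{(q)}=\bigoplus_{\mathbf j}\bigotimes_i\Sym^{(q+1)w_i-2j_i}U,\qquad0\le j_i\le w_i .
\]
Write $z=\sum z_{\mathbf j}$ accordingly, and put $|\mathbf j|=\sum j_i$. Since $z$ is a cycle, $z_{\mathbf0}=0$. The operators $\tau$ and $\rho^{\mathsf N}$ commute with $G^n$, so they do not mix different $\mathbf j$.

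Consider one block, of width $a$, and put $a'=qa$. A permutation of its $a+a'$ positions, followed by projection to $\Sym^aU\otimes\Sym^{a'}U$, acts on the $j$th summand by a scalar. We compute two of these scalars, for $j\ge1$. A highest weight vector of the summand is a function on the $j$-element sets of positions (those occupied by $e_2$). Its value $\phi(i)$ depends only on the number $i$ of these positions in row $p$, and the highest weight condition reads
\[
(a-i)\phi(i+1)+(a'-j+1+i)\phi(i)=0,\qquad0\le i<j .
\]
Evaluate on the sets contained in row $p$. For the exchange of rows $p$ and $p+1$, the scalar is
\[
\phi(0)/\phi(j)=(-1)^j\tbinom aj\big/\tbinom{a'}j ,
\]
which has absolute value at most $q^{-j}$. If $s$ transposes one position in row $p$ with one in a later row, then the scalar for $1-s$ is
\[
\frac ja\Big(1-\frac{\phi(j-1)}{\phi(j)}\Big)=\frac ja\Big(1+\frac{a-j+1}{a'}\Big)\le\frac{3j}{2a}.
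\]

By the first formula, the terms with $|\mathbf j|=1$ make a non-positive contribution to $\av\tau$. As $\rho q\ge1$, we get
\[
\av\tau\le\sum_{|\mathbf j|\ge2}q^{-|\mathbf j|}\|z_{\mathbf j}\|^2\le(\rho q)^{-2}\sum_{\mathbf j}\rho^{|\mathbf j|}\|z_{\mathbf j}\|^2 .
\]
On $W$ we have $\mathsf E=\frac13(1-s)+\frac13(1-s')$, where $s$ and $s'$ transpose the first factor with the second and with the third. So the second formula gives $\av{\mathsf Nz_{\mathbf j},z_{\mathbf j}}\le|\mathbf j|\,\|z_{\mathbf j}\|^2$. By Jensen's inequality, $\rho^{|\mathbf j|}\|z_{\mathbf j}\|^2\le\av{\rho^{\mathsf N}z_{\mathbf j},z_{\mathbf j}}$. Summing over $\mathbf j$ proves the lemma.
\end{proof}

\subsection{The estimate on three rows}

We now use the invariance of row $p$.

\begin{lemma}\label{upper}
We have $\av{\rho^{\mathsf N}}\le\rho^{-12}\,\mathcal I$.
\end{lemma}

\begin{proof}
For $g\in\SU(2)$ put $\mathsf E_g=(g\otimes1)\mathsf E(g\otimes1)^*$ and $\mathsf A_g=1+\frac18\mathsf E_g$. Then $\det\mathsf A_g=\rho^{-2}$ and $(\mathsf A_1^{-1})^{\otimes2m}=\rho^{\mathsf N}$. Since $z$ is invariant in row $p$,
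\begin{equation}\label{e:average}
\av{\rho^{\mathsf N}}=\int\av{(\mathsf A_g^{-1})^{\otimes2m}}\,dg .
\end{equation}

Regard $\SU(2)$ as the unit quaternions, and write an element as $h=\cos\theta+\nu\sin\theta$ with $\nu$ an imaginary unit. Let $\mathsf Y_\nu$ be the orthogonal projection of $W$ to $U\otimes\C f_0$, where the unit vector $f_0\in\Sym^2U$ is proportional to the product of the two eigenvectors of $\nu$. We claim that
\begin{equation}\label{e:Y}
\mathsf E+\mathsf E_\nu\ge\tfrac23\mathsf Y_\nu .
\end{equation}
As $\mathsf E$ commutes with the diagonal action of $\SU(2)$, we may take $\nu=\mathrm{diag}(i,-i)$. The image of $\mathsf E$ has the orthonormal basis
\[
\sqrt{\tfrac13}\,e_1\otimes f_0-\sqrt{\tfrac23}\,e_2\otimes e_1^{\otimes2},\qquad
\sqrt{\tfrac13}\,e_2\otimes f_0-\sqrt{\tfrac23}\,e_1\otimes e_2^{\otimes2},
\]
and $\nu\otimes1$ changes the relative sign of the two terms in each vector. So $\mathsf E+\mathsf E_\nu$ is diagonal, with entry $\frac23$ at $e_1\otimes f_0$ and $e_2\otimes f_0$. This proves \eqref{e:Y}.

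Put $\mathsf B_h=1+\frac1{24}\sin^2\theta\,\mathsf Y_\nu$. We verify the hypothesis of Lemma~\ref{toeplitz}. Given $\Sigma\ge0$, the function $\mathcal Q(g)=\tr(\mathsf E_g\Sigma)$ is a non-negative quadratic form on the quaternions. Let $g_0$ minimize it on the unit sphere. Then $g_0$ is an eigenvector of the form, and $g_0\nu$ is orthogonal to $g_0$. Hence
\begin{align*}
\mathcal Q(g_0h)&=\cos^2\theta\,\mathcal Q(g_0)+\sin^2\theta\,\mathcal Q(g_0\nu)\\
&\ge\tfrac12\sin^2\theta\,\big(\mathcal Q(g_0)+\mathcal Q(g_0\nu)\big)
\ge\tfrac13\sin^2\theta\,\tr(\mathsf Y_\nu\Sigma).
\end{align*}
In the last step we conjugated \eqref{e:Y} by $g_0\otimes1$, which commutes with $\mathsf Y_\nu$. Thus $\tr\mathsf A_{g_0h}\Sigma\ge\tr\mathsf B_h\Sigma$ for all $h$, and the hypothesis follows from the invariance of Haar measure. Since $\dim W=6$ and $\det\mathsf B_h\ge1$, Lemma~\ref{toeplitz} and \eqref{e:average} give
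\[
\av{\rho^{\mathsf N}}\le\rho^{-12}\int\av{(\mathsf B_h^{-1})^{\otimes2m}}\,dh .
\]

The operator on the right acts only on rows $p+1$ and $p+2$. As $z$ is invariant on the last $q$ rows, the integrand does not depend on $\nu$, and we take $\nu$ diagonal. In column $i$, the compression of $\mathsf Y_\nu$ to $\Sym^qU$ is then diagonal in the weight basis, with entry
\[
\frac{2b_i(q-b_i)}{q(q-1)}\ge2\lambda_i(1-\lambda_i).
\]
Also $\mathsf B_h^{-1}\le1-\frac1{25}\sin^2\theta\,\mathsf Y_\nu$. Therefore
\[
\av{(\mathsf B_h^{-1})^{\otimes2m}}\le\sum_b\|z^b\|^2\exp\big(-\tfrac2{25}\sigma_b^2\sin^2\theta\big).
\]
The angle $\theta$ has density $\frac2\pi\sin^2\theta$ on $[0,\pi]$, so the right side integrates to $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sqrt}]
The four lemmas give
\[
\mathcal I/384\le\av\Pi=p\av\tau\le pq^{-2}\rho^{-14}\,\mathcal I .
\]
Since $\mathcal I>0$, we get $q^2\le384\,(9/8)^{14}p<2000p<45^2p$.
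\end{proof}

\section{Toric syzygies lift to the ring of invariants}\label{s:lift}

In \S\ref{s:lift} we prove Theorem~\ref{sharp}. Here $w=1^n$, and the $i$th point has homogeneous coordinates $(x_i,y_i)$.

\subsection{The specialization map}

For $r\ge4$, let $B_r$ be the graded ring whose degree $q$ piece is spanned by the monomials in $x_1,y_1,\dots,x_r,y_r$ of degree $q$ in each pair $(x_i,y_i)$ and of total degree $2q$ in the $y_i$. It is generated by the monomials $h_{ij}=y_iy_j\prod_{k\ne i,j}x_k$ with $i<j$, and is the edge ring of the complete graph.

Suppose $n=r+\alpha+\beta$ with $\beta-\alpha=r-4$. Keep the first $r$ points, set the next $\alpha$ equal to $e_1$, and set the last $\beta$ equal to $e_2$. An invariant of degree $q$ has degree $qn/2$ in the $y_i$, and $n/2-\beta=2$. So this substitution is a homomorphism of graded rings
\[
\varphi:R_{1^n}\to B_r .
\]
It induces a map of Koszul complexes compatible with their products.

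\subsection{Proof of Theorem~\ref{sharp}(a)}

Take $r=4$, so that $\alpha=\beta\ge2$. The ring $B_4$ is the complete intersection $h_{12}h_{34}=h_{13}h_{24}=h_{14}h_{23}$. Its Koszul homology is therefore the exterior algebra on the two-dimensional space $K_{1,1}(B_4)$ of quadratic relations.

Let $a,a'$ be two of the points set to $e_1$, and $b,b'$ two of those set to $e_2$. Write $[ij]=x_iy_j-x_jy_i$, and put
\[
f=[1a][2b],\quad f'=[1b][2a],\quad g=[3a'][4b'],\quad g'=[3b'][4a'] .
\]
Let $k$ be a product of brackets matching the remaining points set to $e_1$ with the remaining points set to $e_2$. The quadratic relation
\[
(fgk)(f'g'k)-(fg'k)(f'gk),
\]
a simplest binomial relation in the sense of \cite{HMSV}, specializes to $h_{13}h_{24}-h_{14}h_{23}$. Permuting the first four points, we see that $K_{1,1}(R_{1^n})\to K_{1,1}(B_4)$ is surjective. Taking products, so is $K_{2,2}(R_{1^n})\to K_{2,2}(B_4)\ne0$. Hence $t_2\ge4$, and equality holds by Theorem~\ref{linear}.\qed

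\subsection{Lifting cycles}

The next proof is an explicit form of a slice construction, in the spirit of Luna \cite{Luna}.

\begin{proposition}\label{lift}
Fix $r\ge4$ and $p,q\ge1$. The map $K_{p,q}(R_{1^n})\to K_{p,q}(B_r)$ is surjective for all sufficiently large even $n$.
\end{proposition}

\begin{proof}
Put $d=p+q$, and consider the subspaces
\[
Y'=U^{\otimes(p-1)}\otimes\Sym^{q+1}U\ \subset\ Y=U^{\otimes p}\otimes\Sym^qU
\]
of $U^{\otimes d}$. The groups $G^{p+1}$ and $\mathfrak S_p$ act on $Y$. For $a\in Y$ let $a^+$ and $a^-$ be the coefficients of $a_0=e_1^{\otimes d}$ and $b_0=e_2^{\otimes d}$.

An element of $V^{\otimes p}\otimes R^{(q)}$ is a $G^{p+1}$-invariant $n$-linear form on $Y$. An element of $(B_r^{(1)})^{\otimes p}\otimes B_r^{(q)}$ is an $r$-linear form on $Y$ that transforms like $(a^+)^{r-4}$ under the diagonal torus of $G^{p+1}$. In both cases, the Koszul cycles are the forms that are alternating for $\mathfrak S_p$ and restrict to zero on $Y'$. The map $\varphi$ substitutes $a_0$ for $\alpha$ arguments and $b_0$ for $\beta$ arguments. Let $\zeta$ be a cycle for $B_r$. It suffices to lift $\zeta$ for all large even $n$.

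For $a,b\in Y$ and $1\le i\le p+1$, contract $a$ with $b$ by the determinant in every tensor factor but the $i$th. Regard the result as an endomorphism $C_i$ of $U$, with $u\otimes v$ acting as $\det(\,\cdot\,,v)u$. An element $g\in G^{p+1}$ conjugates $C_i$ by $g_i$, and $\mathfrak S_p$ permutes $C_1,\dots,C_p$. At $(a_0,b_0)$, every $C_i$ is $\mathrm{diag}(1,0)$. Put
\[
\chi(a,b)=a^+(b^-)^{r-3}\prod_{i=1}^p\big((C_i)_{11}-(C_{p+1})_{22}\big),
\]
so that $\chi\zeta$ is invariant under the torus.

Let $\Delta(a,b)$ be the product of the discriminants of the $C_i$. Call $g\in G^{p+1}$ a \emph{frame} for $(a,b)$ if every $g_i^{-1}C_ig_i$ is diagonal. Frames modulo the torus form a finite \'etale cover of the locus $\Delta\ne0$, of degree $2^{p+1}$. Summing over its fibers, define
\[
\Psi(a,b,z_1,\dots,z_r)=\Delta(a,b)^l\sum_g\chi(g^{-1}a,g^{-1}b)\,\zeta(g^{-1}z_1,\dots,g^{-1}z_r).
\]
The sum is a regular function where $\Delta\ne0$, so $\Psi$ is a polynomial for large $l$. It is $G^{p+1}$-invariant, alternating for $\mathfrak S_p$ and linear in each $z_i$. It is bihomogeneous in $(a,b)$, of some degree $(\alpha,\beta)$ with $\beta-\alpha=r-4$.

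We claim that $\Psi$ vanishes when all its arguments lie in $Y'$. Since $a_0,b_0\in Y'$ and $\Delta(a_0,b_0)=1$, we may assume by density that $\Delta\ne0$. We have $C_p=C_{p+1}$. If $g_p$ and $g_{p+1}$ order the eigenlines of this endomorphism in the same way, we may take $g_p=g_{p+1}$. Then $g$ preserves $Y'$, and the factor $\zeta$ vanishes. If they order them in opposite ways, then the factor $i=p$ of $\chi$ vanishes. This proves the claim.

At $(a_0,b_0)$, the identity frame has $\chi=1$, while every other frame has $(g^{-1}a_0)^+=0$. Hence $\Psi(a_0,b_0,\cdot\,)=\zeta$. Polarizing $\Psi$ in $a$ and $b$ gives a cycle on $n=r+\alpha+\beta$ points that lifts $\zeta$. Finally, the full contraction of $a$ with $b$ is invariant under both groups and has value $1$ at $(a_0,b_0)$. Multiplying $\Psi$ by it raises $n$ by two.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}(b)}\label{ss:matching}

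Let $\mathcal M_r$ be the matching complex, whose faces are the sets of disjoint edges on $r$ vertices. Take $r=2(p+q)$, and consider the part of the Koszul complex of $B_r$ that has degree one in each $y_i$. In homological degree $k$ it has a basis indexed by the sets of $k$ disjoint edges, and it is the augmented chain complex of $\mathcal M_r$. (This observation, for the second Veronese ring, is due to Reiner and Roberts \cite{RR}.) So $\widetilde H_{p-1}(\mathcal M_r;\C)$ is a summand of $K_{p,q}(B_r)$.

\begin{theorem}[Bouc \cite{Bouc}]
The $\mathfrak S_r$-module $\widetilde H_{p-1}(\mathcal M_r;\C)$ is the direct sum of the irreducibles attached to the self-conjugate partitions of $r$ whose Durfee square has side $r-2p$.
\end{theorem}

In our case $r-2p=2q$. If $p\ge2q^2-q$ then such a partition exists: start from the square of side $2q$, and add $p-2q^2+q$ boxes to each of its first row and first column. Thus $K_{p,q}(B_r)\ne0$, and Proposition~\ref{lift} gives $K_{p,q}(R_{1^n})\ne0$ for all large even $n$. The bound on $t_p$ follows on taking $q=\max(1,\lfloor\sqrt{p/2}\rfloor)$.\qed

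\begin{thebibliography}{HMSV3}

\bibitem[ACI]{ACI} L.~Avramov, A.~Conca and S.~Iyengar, \emph{Free resolutions over commutative Koszul algebras}, Math. Res. Lett. \textbf{17} (2010), 197--210.

\bibitem[BDF]{BDF} M.~Ballard, C.~Diemer and D.~Favero, \emph{Kernels from compactifications}, arXiv:1710.01418.

\bibitem[B]{Bouc} S.~Bouc, \emph{Homologie de certains ensembles de $2$-sous-groupes des groupes sym\'etriques}, J. Algebra \textbf{150} (1992), 158--186.

\bibitem[BCR]{BCR} W.~Bruns, A.~Conca and T.~R\"omer, \emph{Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. \textbf{351} (2011), 761--779.

\bibitem[CCL]{CCL} E.~Carlen, M.~C.~Carvalho and M.~Loss, \emph{Determination of the spectral gap for Kac's master equation and related stochastic evolution}, Acta Math. \textbf{191} (2003), 1--54.

\bibitem[D]{Darroch} J.~N.~Darroch, \emph{On the distribution of the number of successes in independent trials}, Ann. Math. Statist. \textbf{35} (1964), 1317--1321.

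\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

\bibitem[G]{Garland} H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. \textbf{97} (1973), 375--423.

\bibitem[HH]{HH} M.~Hering and B.~Howard, \emph{The ring of evenly weighted points on the line}, Math. Z. \textbf{277} (2014), 691--708.

\bibitem[HMSV1]{HMSV1} B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The equations for the moduli space of $n$ points on the line}, Duke Math. J. \textbf{146} (2009), 175--226.

\bibitem[HMSV2]{HMSV} B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The ideal of relations for the ring of invariants of $n$ points on the line}, J. Eur. Math. Soc. \textbf{14} (2012), 1--60. Numbering follows arXiv:0909.3230.

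\bibitem[HMSV3]{8pts} B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The ring of projective invariants of eight points on the line via representation theory}, arXiv:0809.1233.

\bibitem[K]{Kempe} A.~Kempe, \emph{On regular difference terms}, Proc. London Math. Soc. \textbf{25} (1894).

\bibitem[L]{Luna} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[RR]{RR} V.~Reiner and J.~Roberts, \emph{Minimal resolutions and the homology of matching and chessboard complexes}, J. Algebraic Combin. \textbf{11} (2000), 135--154.

\bibitem[T]{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\end{thebibliography}

\end{document}
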